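\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\e}{\mathbf e}
\newcommand{\T}{\mathbb T}

\begin{document}
\title{A short proof of Hopf type rigidity for thermostats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Assylbekov and Dairbekov that describes the thermostats without conjugate points on a 2-torus. The proof involves only smooth functions and does not use Hopf's limit solution of the Riccati equation.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}
By a theorem of E.~Hopf \cite{H}, the only metrics on the 2-torus $\T^2$ that have no conjugate points are the flat ones. Burago and Ivanov \cite{BI} proved the same for tori of any dimension, and Bialy \cite{B1} showed that a nonzero magnetic field on a conformally flat torus always creates conjugate points. Assylbekov and Dairbekov \cite{AD} extended the two-dimensional results to thermostats. The purpose of this note is to give a simpler proof of their theorem.

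A {\it thermostat} $(M,g,f,\e)$ consists of a closed oriented Riemannian surface $(M,g)$, a smooth function $f$ and a smooth vector field $\e$ on $M$. Write $\pi:SM\to M$ for the unit circle bundle and $i$ for the positive rotation through a right angle. The unit speed solutions of
\begin{equation}\label{thermo}
\nabla_{\dot\gamma}\dot\gamma=\lambda(\gamma,\dot\gamma)\,i\dot\gamma,
\qquad \lambda(x,v):=f(x)+\langle \e(x),iv\rangle,
\end{equation}
form a flow $\phi_t$ on $SM$. The case $\e=0$ is that of a magnetic flow. The case $f=0$ is that of a Gaussian thermostat, a model from non-equilibrium statistical mechanics \cite{GR}. In general $\phi_t$ does not preserve the Liouville measure.

The thermostat {\it has no conjugate points} if each of the maps
$$
\exp^\lambda_x:T_xM\to M,\qquad \exp_x^\lambda(tv)=\pi(\phi_t(x,v)),\quad t\ge0,\quad v\in S_xM,
$$
is a local diffeomorphism.

\begin{Theorem}[\cite{AD}]\label{main}
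A thermostat $(\T^2,g,f,\e)$ has no conjugate points precisely when $f=0$ and, for some $U\in C^\infty(\T^2)$, the metric $e^{-2U}g$ is flat and $\Div(\e+\nabla U)=0$.
\end{Theorem}

The proof in \cite{AD} follows Hopf, and so does the later treatment by Echevarr\'ia Cuesta and Marshall Reber \cite[Theorem 1.3]{EM}, which allows any $\lambda\in C^\infty(SM)$. In that approach one constructs a solution of the Riccati equation on each complete orbit (a Green bundle) by sending the zero of a Jacobi field to infinity. One must show that the limit exists, and that it is measurable and bounded on $SM$. One then integrates by parts a function known to be differentiable only along the flow.

We take no limit, so none of these steps is needed. The Jacobian of the exponential map already gives a smooth {\it time-dependent} solution of the Riccati equation on $(0,\infty)\times SM$. We integrate it against the weight $e^{\varepsilon\kappa}$, where $\kappa$ is the thermostat curvature, and find that on the torus the integral blows up in finite time unless $\kappa\equiv0$. Both conclusions of the theorem are read off from this one identity, without the preliminary time change of \cite{AD}. From the literature we use only the structure equations of a surface, the Gauss--Bonnet theorem, the solvability of Poisson's equation, and the formula for the curvature of a conformal metric.

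Several ingredients have precedents. Integrating a Riccati equation over $SM$ is Hopf's idea. The computations of Sections 2 and 3 and the proof of sufficiency are variants of those in \cite{AD,EM}; in particular, along an orbit equation \eqref{jacobi} is the Jacobi equation of \cite[Section 2.1]{EM} with time reversed. Bialy \cite{B2} turned a time-dependent Riccati equation into a differential inequality in his work on the Burgers equation, and detecting blow-up by a weighted mean is a classical device \cite{Ka}. For geodesic flows, finite time averages of the index form were used to bound the conjugate radius in \cite{G} and, with a weight, in \cite{GZ}. What we add is the combination of the time-dependent equation with the weight $e^{\varepsilon\kappa}$, which settles the borderline case of zero total curvature and requires no invariant measure.

In Section 2 we compute $\kappa$. Section 3 gives the equation for the Jacobian of the exponential map, and Section 4 contains the blow-up argument. Theorem \ref{main} is deduced in Section 5.

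\section{Preliminaries on thermostats}
Let $X$ and $H$ be the vector fields on $SM$ whose values at $(x,v)$ are the horizontal lifts of $v$ and $iv$, and let $V$ generate the rotation of the fibres. We recall (see \cite[Chapter 3]{PSU}) that these fields preserve the Liouville measure $\mu$ and satisfy
$$
[V,X]=H,\qquad [V,H]=-X,\qquad [X,H]=KV,
$$
where $K$ is the Gaussian curvature. By \eqref{thermo}, the generator of $\phi_t$ is $F=X+\lambda V$. Its divergence with respect to $\mu$ is therefore
$$
p:=V\lambda=-\langle\e,v\rangle .
$$
The commutation relations give
$$
[V,F]=H+pV,\qquad [H,F]=\lambda F-(K-H\lambda+\lambda^2)V.
$$
Since $[pV,F]=p[V,F]-(Fp)V$, it follows that
\begin{equation}\label{bracket}
[[V,F],F]=\lambda F+p[V,F]-\kappa V,\qquad \kappa:=K-H\lambda+\lambda^2+Fp.
\end{equation}
The function $\kappa$ is the {\it thermostat curvature}. As $v$ and $iv$ are parallel along horizontal curves,
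$$
H\lambda=\langle\nabla f,iv\rangle+\langle\nabla_{iv}\e,iv\rangle,\qquad
Fp=-\langle\nabla_v\e,v\rangle-\lambda(\lambda-f).
$$
Hence
\begin{equation}\label{kappa}
\kappa=K-\Div\e+f^2+\langle f\e-\nabla f,iv\rangle.
\end{equation}
The last term has zero mean on each fibre, and $\Div\e$ has zero mean on $M$. On the torus $K$ also has zero mean, by the Gauss--Bonnet theorem. Thus, with $dA$ the area element,
\begin{equation}\label{total}
\int_{S\T^2}\kappa\,d\mu=2\pi\int_{\T^2}f^2\,dA.
\end{equation}

\section{Jacobi equation}
Let $\beta$ be the 1-form on $SM$ given by $\beta_{(x,v)}=\langle d\pi(\cdot),iv\rangle$, so that $\beta(H)=1$ and $\beta(F)=\beta(V)=0$. On $\mathbb R\times SM$ we consider the smooth function and the vector field
$$
y:=(\phi_t^*\beta)(V),\qquad D:=\partial_t-F.
$$

\begin{Lemma}\label{lem-jacobi}
For $t>0$ and $(x,v)\in SM$, the map $\exp_x^\lambda$ is nonsingular at $tv$ if and only if $y(t,x,v)\ne0$. Moreover,
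\begin{equation}\label{jacobi}
D^2y=p\,Dy-\kappa y,\qquad y|_{t=0}=0,\qquad Dy|_{t=0}=1.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\gamma(t)=\pi(\phi_t(x,v))$. In polar coordinates on $T_xM$, the radial and angular derivatives of $\exp^\lambda_x$ at $tv$ are $\dot\gamma(t)$ and $d\pi(d\phi_t(V))$. Their determinant in the basis $\dot\gamma(t),i\dot\gamma(t)$ is $y(t,x,v)$. This proves the first claim.

The form $\beta_t=\phi_t^*\beta$ satisfies $\partial_t\beta_t=L_F\beta_t$. So, by the Leibniz rule for the Lie derivative, for every vector field $Y$ on $SM$ we have
$$
D(\beta_t(Y))=(L_F\beta_t)(Y)-F(\beta_t(Y))=\beta_t([Y,F]).
$$
Thus $Dy=\beta_t([V,F])$ and $D^2y=\beta_t([[V,F],F])$. Since $\beta_t(F)=\beta(F)\circ\phi_t=0$, applying $\beta_t$ to \eqref{bracket} gives the equation in \eqref{jacobi}. At $t=0$ we have $y=\beta(V)=0$ and $Dy=\beta(H+pV)=1$.
\end{proof}

\section{Riccati equation}
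The main step of the proof is the following lemma.

\begin{Lemma}\label{lem-blowup}
If a thermostat has no conjugate points and $\int_{SM}\kappa\,d\mu\ge0$, then $\kappa\equiv0$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem-jacobi}, the function $w:=Dy/y$ is smooth on $(0,\infty)\times SM$ and satisfies $Dw=pw-\kappa-w^2$. Since $Fw+pw=\Div_\mu(wF)$, this reads
\begin{equation}\label{riccati}
\partial_tw=\Div_\mu(wF)-w^2-\kappa.
\end{equation}

Suppose that $\kappa\not\equiv0$. All integrals below are over $SM$ with respect to $\mu$. As $\varepsilon\to0$,
$$
c:=\int\Big(\kappa-\frac{\varepsilon^2}{2}(F\kappa)^2\Big)e^{\varepsilon\kappa}
=\int\kappa+\varepsilon\int\kappa^2+O(\varepsilon^2),
$$
so we can fix $\varepsilon>0$ for which $c>0$. Put
$$
Z:=\int e^{\varepsilon\kappa},\qquad m(t):=\int w(t,\cdot)\,e^{\varepsilon\kappa},\quad t>0.
$$
Using in turn \eqref{riccati} with the divergence theorem, the inequality $(w+\varepsilon F\kappa)^2\ge0$, and the Cauchy--Schwarz inequality, we obtain
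$$
\dot m=-\int\big(\varepsilon wF\kappa+w^2+\kappa\big)e^{\varepsilon\kappa}
\le-\frac12\int w^2e^{\varepsilon\kappa}-c
\le-\frac{m^2}{2Z}-c.
$$
Hence $\frac{d}{dt}\arctan m\le-\min\{\frac1{2Z},c\}<0$ for all $t>0$. This is impossible, because $\arctan$ is bounded.
\end{proof}

\section{Proof of Theorem \ref{main}}
Since $\Div\e$ has zero mean, the equation $\Div(\e+\nabla U)=0$, that is, $\Delta U=-\Div\e$, has a smooth solution. For any solution, the curvature of $e^{-2U}g$ is
$$
e^{2U}(K+\Delta U)=e^{2U}(K-\Div\e).
$$
The conditions of the theorem are therefore equivalent to
\begin{equation}\label{cond}
f=0,\qquad K=\Div\e.
\end{equation}

\subsection{Necessity}
Assume that there are no conjugate points. By \eqref{total}, Lemma \ref{lem-blowup} applies and gives $\kappa\equiv0$. Then $f=0$ by \eqref{total}, and $K=\Div\e$ by \eqref{kappa}.

\subsection{Sufficiency}
Assume \eqref{cond}, so that $\kappa\equiv0$ by \eqref{kappa}. Fix $t>0$ and $(x,v)\in SM$. The curve $s\mapsto(s,\phi_{t-s}(x,v))$ is an integral curve of $D$. By \eqref{jacobi}, the restriction $h(s)$ of $y$ to this curve satisfies
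$$
\ddot h=p\,\dot h,\qquad h(0)=0,\qquad \dot h(0)=1.
$$
Therefore $\dot h(s)=\exp\int_0^sp>0$ and $y(t,x,v)=h(t)>0$. By Lemma \ref{lem-jacobi}, $\exp^\lambda_x$ is nonsingular away from the origin.

It remains to consider the origin. As $f=0$, the right-hand side of \eqref{thermo} is homogeneous quadratic in $\dot\gamma$. So for every $u\in T_x\T^2$ the point $\exp_x^\lambda(u)$ is the value at time $1$ of the solution with initial velocity $u$. Hence $\exp_x^\lambda$ is smooth at $0$, and its differential there is the identity. Thus there are no conjugate points. \qed

\end{document}
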